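\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The obstruction to deform-spinning via cancellation]
{A short proof of the Budney--Mozgova obstruction to deform-spinning
via cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Budney and Mozgova showed that the Alexander polynomials of a deform-spun
$n$-knot factor as $\Delta_i=q_{i-1}q_i$, with $q_0=q_n=1$ and
$q_{n-i}(t)=q_i(t^{-1})$. We give a short proof. The factorization comes from
one exact sequence, and the symmetry of the factors then follows by
cancellation, with no study of how the deformation interacts with duality.
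\end{abstract}

\maketitle

An $n$-knot is a smoothly embedded $n$-sphere $K\subset S^{n+2}$.
Deform-spinning builds $n$-knots out of $(n-1)$-knots, for $n\geq1$. Start with
an $(n-1)$-knot $K'$ and split off a standard ball pair, so that
$(S^{n+1},K')=(D^{n+1},J')\cup_\partial(D^{n+1},D^{n-1})$. Let $g$ be a
diffeomorphism of $D^{n+1}$ with $g(J')=J'$, which fixes the boundary $S^n$
pointwise and is isotopic to the identity rel $S^n$ once $J'$ is forgotten. The
knot $K$ is \emph{deform-spun} from $K'$ if, for some such $g$, there is a
diffeomorphism
\begin{equation}\label{spin}
(S^{n+2},K)\cong\bigl((D^{n+1},J')\times_g S^1\bigr)\cup_\partial
\bigl((S^n,\partial J')\times D^2\bigr),
\end{equation}
where $\times_g S^1$ denotes the mapping torus.

The Alexander polynomials $\Delta_1,\dots,\Delta_n$ of $K$ lie in
$\Lambda=\Q[t^{\pm1}]$ and are defined up to multiplication by units $ct^k$. We
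write $\doteq$ for equality up to a unit, and $\overline p(t)=p(t^{-1})$. The
purpose of this note is to simplify the proof of the following result.

\begin{thm}[Budney--Mozgova \cite{BM}]\label{main}
If the $n$-knot $K$ is deform-spun, there are $q_0,\dots,q_n\in\Lambda$ with
$q_0=q_n=1$ such that
\[
\Delta_i\doteq q_{i-1}q_i\quad(1\leq i\leq n),\qquad
q_{n-i}=\overline{q_i}\quad(0\leq i\leq n).
\]
\end{thm}

For instance, a deform-spun $2$-knot has $\overline{\Delta_1}\doteq\Delta_1$.
As noted in \cite{BM}, this rules out Fox's $2$-knot with $\Delta_1=2t-1$
\cite[Example 10]{trip}.

Spinning with $g$ the identity is due to Artin. Zeeman \cite{Zee} added twisting,
Fox \cite{roll} added rolling, and Litherland \cite{Lith} gave the general
construction. The proof of Theorem \ref{main} in \cite{BM}, the only earlier
proof we know of, has two parts. The first obtains the factorization from the
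decomposition \eqref{spin}. The second and longer part proves the symmetry. It
follows the action of $g$ through Poincar\'e duality and the universal
coefficient theorem for the infinite cyclic cover of the exterior of $K'$. It then
needs the fact that an endomorphism of a torsion module and its
$\mathrm{Ext}$-dual have kernels of the same order, which is proved by comparing
three duality functors and passing to primary components.

Our observation is that the second part can be dropped. Levine \cite{Lev} proved
that $\overline{\Delta_i}\doteq\Delta_{n+1-i}$ for every $n$-knot. Applied to $K$
itself, this relation forces \emph{any} factorization
$\Delta_i\doteq q_{i-1}q_i$ with $q_0=q_n=1$ to be symmetric up to units. We keep
the factorization argument of \cite{BM}, arranged so that the action of $g$ on
homology never has to be identified. The device of recovering the factors in an
exact sequence one at a time from its end is not new: see Friedman
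\cite[\S2]{Fri}, who calls it ``dividing in from the outside of the sequence''.

\section{Symmetry from factorization}

Homology has rational coefficients unless stated otherwise. For an $m$-knot $L$,
let $C_L=S^{m+2}\setminus L$ and let $\tilde C_L$ be its infinite cyclic cover.
A generator $t$ of the deck group makes $H_i(\tilde C_L)$ a $\Lambda$-module.

If a $\Lambda$-module $M$ is finite-dimensional over $\Q$, its \emph{order}
$\Delta_M$ is the characteristic polynomial of $t$ on $M$. For a submodule
$N\subset M$, the block triangular form of $t$ gives
\begin{equation}\label{mult}
\Delta_M=\Delta_N\,\Delta_{M/N}.
\end{equation}
Since $\Delta_{\Lambda/p}\doteq p$ for $p\neq0$, Smith normal form shows that a
square matrix over $\Lambda$ with determinant $d\neq0$ has a finite-dimensional
cokernel, of order $d$ up to a unit. The $i$-th Alexander polynomial
$\Delta_i(L)$ is the order of $H_i(\tilde C_L)$.

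We use the following classical facts about arbitrary knots, which are background
in \cite{BM} as well. Levine's argument is recalled only to keep this note
self-contained.

\begin{lem}[Levine \cite{Lev}]\label{levine}
Let $L$ be an $m$-knot.
\begin{itemize}
\item[(a)] The reduced homology $\tilde H_i(\tilde C_L)$ is finite-dimensional,
and is zero unless $1\leq i\leq m$.
\item[(b)] For $1\leq i\leq m$ we have
$\overline{\Delta_i(L)}\doteq\Delta_{m+1-i}(L)$, and $\Delta_i(L)$ does not
vanish at $t=\pm1$.
\end{itemize}
\end{lem}

\begin{proof}
If $m=0$ then $C_L$ is an annulus, so assume $m\geq1$. Let $V$ be a connected
Seifert hypersurface for $L$, let $W=S^{m+2}\setminus V$, and write $x^\pm$ for
the two push-offs into $W$ of a cycle $x$ in $V$. Cutting $\tilde C_L$ along the
lifts of $V\setminus L$ gives the Mayer--Vietoris sequence
\[
\cdots\to H_i(V)\otimes\Lambda\xrightarrow{\ d_i\ }H_i(W)\otimes\Lambda
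\to H_i(\tilde C_L)\to\cdots,\qquad d_i(x)=tx^+-x^-.
\]
By Alexander duality, $\tilde H_i(W)$ is dual to $\tilde H_{m+1-i}(V)$ under
linking. In particular $W$ is connected, so $d_0=t-1$, and $H_i(W)=0=H_i(V)$ for
$i>m$. For $1\leq i\leq m$ the map $d_i$ has matrix
\[
M_i(t)=\bigl(t\lk(x^+,y)-\lk(x^-,y)\bigr)_{x,y},
\]
where $x$ and $y$ run over bases of $H_i(V;\Z)$ and $H_{m+1-i}(V;\Z)$ modulo
torsion. Up to sign, $M_i(1)$ is the intersection matrix of $V$, which is square
and unimodular because $\partial V$ is a sphere. So every $d_i$ is injective and
$H_i(\tilde C_L)\cong\coker d_i$. This proves (a), and shows that
$\Delta_i(L)\doteq\det M_i$. This determinant is an odd integer at $t=1$, hence
also at $t=-1$. Finally,
$\lk(x^\pm,y)=\lk(x,y^\mp)=\varepsilon\lk(y^\mp,x)$ for a sign $\varepsilon$
depending only on $i$ and $m$. Thus
$M_i(t)=-\varepsilon t\,M_{m+1-i}(t^{-1})^T$, and taking determinants gives (b).
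\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Y=D^{n+1}\setminus J'$ and $B=S^n\setminus\partial J'$. By \eqref{spin},
$C_K=(Y\times_gS^1)\cup(B\times D^2)$. Let $P\subset C_K$ be the union of one
fibre $Y$ with $B\times D^2$. Then $P$ deformation retracts to $Y$, and $C_K$ is
obtained from $P$ by attaching $Y\times I$ along
$(Y\times\partial I)\cup(B\times I)$.

Denote preimages in $\tilde C_K$ by tildes. The inclusion $Y\subset C_{K'}$ is a
homotopy equivalence, and $B$ deformation retracts to a circle which is a
meridian of both $K$ and $K'$. Hence $\tilde B$ is contractible, and
$A_i:=\tilde H_i(\tilde Y)\cong\tilde H_i(\tilde C_{K'})$. By Lemma
\ref{levine}(a), each $A_i$ is finite-dimensional and $A_0=A_n=0$. As
$\Lambda$-modules, $\tilde H_i(\tilde P)\cong A_i$ and, by excision,
\[
H_{i+1}(\tilde C_K,\tilde P)\cong
H_{i+1}\bigl((\tilde Y,\tilde B)\times(I,\partial I)\bigr)\cong
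H_i(\tilde Y,\tilde B)\cong A_i .
\]
For $i\geq1$, the exact sequence of the pair $(\tilde C_K,\tilde P)$ therefore
reads
\begin{equation}\label{seq}
A_i\xrightarrow{\ f_i\ }A_i\longrightarrow H_i(\tilde C_K)\longrightarrow
A_{i-1}\xrightarrow{\ f_{i-1}\ }A_{i-1}.
\end{equation}
By \eqref{mult}, the kernel and the cokernel of $f_i$ both have order
$q_i:=\Delta_{A_i}/\Delta_{\im f_i}$. Thus $q_0=q_n=1$ and
$\Delta_i\doteq q_{i-1}q_i$.

Now substitute this into Lemma \ref{levine}(b) for $K$:
\[
\overline{q_{i-1}}\;\overline{q_i}\doteq q_{n-(i-1)}\,q_{n-i}
\qquad(1\leq i\leq n).
\]
We have $\overline{q_0}=q_n$. If $\overline{q_{i-1}}\doteq q_{n-(i-1)}$, then
cancelling this non-zero factor gives $\overline{q_i}\doteq q_{n-i}$. By
induction, this holds for all $i$.

It remains to adjust the units. For $i<n/2$, replace $q_{n-i}$ by
$\overline{q_i}$. If $n$ is even, put $q=q_{n/2}$ and write
$\overline q=ct^kq$. Since $q$ divides $\Delta_{n/2}$, it does not vanish at
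$t=\pm1$. Evaluating there shows that $c=1$ and $k$ is even. Replace $q$ by
$t^{k/2}q$, which equals its conjugate.
\end{proof}

\section{Comments and a question}

The cancellation step shows that the whole obstruction lies in the
factorization. Explicitly, an $n$-knot satisfies the conclusion of Theorem
\ref{main} if and only if the alternating products
\[
q_i\doteq\Delta_i\,\Delta_{i-1}^{-1}\,\Delta_{i-2}\cdots\Delta_1^{(-1)^{i-1}}
\qquad(1\leq i\leq n)
\]
all belong to $\Lambda$ and the last of them is a unit. For $n=2$ the condition is
$\Delta_2\doteq\Delta_1$, and for $n=3$ it is $\Delta_2\doteq\Delta_1\Delta_3$.

When $g$ is the identity, the projections $Y\times S^1\to Y$ and
$B\times D^2\to B$ retract $C_K$ onto $Y$. The retraction lifts to the infinite
cyclic covers, so the map $A_i\to H_i(\tilde C_K)$ in \eqref{seq} is injective.
Hence $f_i=0$ and $q_i\doteq\Delta_i(K')$ for $0<i<n$. So Theorem \ref{main}
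includes Levine's symmetry for an arbitrary knot $K'$ as a special case, and any
proof of it must use or reprove that symmetry. The argument above needs no
further duality.

The same computation shows that the Alexander polynomials of any $(n-1)$-knot
occur as the factors $q_1,\dots,q_{n-1}$ of a deform-spun $n$-knot. When $4$
divides $n$, however, the middle polynomial of an $(n-1)$-knot is subject to an
extra condition at $t=-1$ \cite{Lev}, so Artin's spinning alone does not settle
the following.

\begin{question}
Suppose $q_0,\dots,q_n\in\Z[t^{\pm1}]$ satisfy $q_0=q_n=1$, $q_i(1)=\pm1$ and
$q_{n-i}=\overline{q_i}$. Is there always a deform-spun $n$-knot with
$\Delta_i\doteq q_{i-1}q_i$ for $1\leq i\leq n$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BM} R.~Budney and A.~Mozgova, \emph{An obstruction to a knot being
deform-spun via Alexander polynomials}, Proc. Amer. Math. Soc. \textbf{137}
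(2009), 3547--3552; arXiv:0704.3940.

\bibitem{trip} R.~H.~Fox, \emph{A quick trip through knot theory}, Topology of
3-manifolds and related topics, Prentice-Hall, 1962, 120--167.

\bibitem{roll} R.~H.~Fox, \emph{Rolling}, Bull. Amer. Math. Soc. \textbf{72}
(1966), 162--164.

\bibitem{Fri} G.~Friedman, \emph{Alexander polynomials of non-locally-flat
knots}, Indiana Univ. Math. J. \textbf{52} (2003), 1479--1578;
arXiv:math/0307328.

\bibitem{Lev} J.~Levine, \emph{Polynomial invariants of knots of codimension
two}, Ann. of Math. (2) \textbf{84} (1966), 537--554.

\bibitem{Lith} R.~A.~Litherland, \emph{Deforming twist-spun knots}, Trans. Amer.
Math. Soc. \textbf{250} (1979), 311--331.

\bibitem{Zee} E.~C.~Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc.
\textbf{115} (1965), 471--495.

\end{thebibliography}

\end{document}
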